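\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PsAut}{PsAut}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\RR}{\mathbf R}
\newcommand{\CC}{\mathbf C}
\newcommand{\PP}{\mathbf P}
\newcommand{\C}{\mathcal C}
\newcommand{\OO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}

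\begin{document}

\title{Cox rings of Morrison--Kawamata dream spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize Morrison--Kawamata dream spaces by a finiteness property of their Cox rings, extending the theorem of Hu and Keel to varieties with infinitely many pseudo-automorphisms. We also describe generators and relations for these rings. In particular we obtain a Cox ring criterion for the cone conjecture.
\end{abstract}

\maketitle

\section{Introduction}

\noindent A theorem of Hu and Keel \cite{HK} says that the Cox ring of a variety $X$ is finitely generated exactly when $X$ is a Mori dream space. Many Calabi--Yau varieties fall outside its scope. For instance, a projective K3 surface has a finitely generated Cox ring only if its automorphism group is finite \cite{AHL}. The cone conjecture of Morrison and Kawamata \cite{Mo,Ka,To} predicts that such varieties still behave like Mori dream spaces modulo the group $\PsAut(X)$ of pseudo-automorphisms. In this paper we determine what this behaviour means for the Cox ring.

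Choi, Li, Li and Zhou \cite{CLLZ} turned the prediction into a definition, that of a \emph{Morrison--Kawamata dream space}. The study of the Cox rings of these spaces was begun by Oda, Y\'a\~nez and Z\'u\~niga \cite{OYZ}. They recover the small modifications of $X$ as GIT quotients, and they write $\Cox(X)$ as a direct limit of inverse limits of finitely generated algebras. For hypersurfaces of Wehler type they also find a presentation. All of these results take the cone structure as their input. This leaves open the other half of the Hu--Keel theorem: to find a condition on the Cox ring which is \emph{equivalent} to being a Morrison--Kawamata dream space.

We solve this problem for every normal $\QQ$-factorial complex projective variety with finitely generated class group. Let $\m\subset\Cox(X)$ be the homogeneous maximal ideal and let $\rho$ be the Picard number. Our main result, Theorem \ref{main}, is the following.

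\medskip
\begin{quote}
\emph{$X$ is a Morrison--Kawamata dream space if and only if the degrees occurring in $\Cox(X)/\m^{\rho+1}$ form finitely many orbits under $\PsAut(X)$.}
\end{quote}
\medskip

\noindent In geometric terms, all linear systems outside finitely many orbits should be spanned by divisors with more than $\rho$ components. Nothing is assumed about the canonical class or about the existence of minimal models. The theorem holds for any subgroup $\Gamma\subset\PsAut(X)$, and for the trivial group it is the theorem of Hu and Keel. It gives a criterion for the cone conjecture, but we do not prove the conjecture itself.

Two more obvious conditions do not work. Asking for finitely many $\Gamma$-orbits of generators is too weak, already for a suitable group acting on a K3 surface. Asking in addition for finitely many orbits of relations is too strong: among Morrison--Kawamata dream spaces, only the Mori dream spaces satisfy it.

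Section 2 contains the proof of the characterization, together with a presentation of the Cox ring of an arbitrary Morrison--Kawamata dream space. The idea is to read the surjectivity of multiplication maps as a straightening law, in the spirit of \cite{DEP}, which replaces short products of sections by longer ones. Looijenga's Siegel property \cite{Lo} then shows that, over a polyhedral cone, the products which cannot be straightened involve only finitely many generators. In Section 3 we apply this to Calabi--Yau pairs, to nef cones and to K3 surfaces. In Section 4 we use products of Wehler surfaces to show that, for general $\Gamma$, the exponent $\rho+1$ cannot be lowered to $2\rho/3$.

\section{Cox rings and pseudo-automorphisms}

\noindent Let $X$ be a normal $\QQ$-factorial complex projective variety of dimension $n\ge1$ such that $\Cl(X)$ is finitely generated, of rank $\rho$. Put $V=\Cl(X)\otimes\RR=N^1(X)$. The Cox ring
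$$R=\Cox(X)=\bigoplus_{D\in\Cl(X)}R_D,\qquad R_D=H^0(X,D),$$
is an integral domain with $R_0=\CC$. We refer to \cite[\S\S1.4--1.5]{ADHL}, which includes the case where $\Cl(X)$ has torsion.

We write $\Eff(X)\subset V$ for the cone spanned by the effective divisors, and $\Mov(X)$ for the cone spanned by the linear systems without fixed components. We put $\Mov^e(X)=\overline{\Mov}(X)\cap\Eff(X)$. For a convex cone $\C\subset V$, let $\C_+$ be the convex hull of the rational points of $\overline{\C}$, and let $R(\C)$ be the sum of the $R_D$ such that the image of $D$ lies in $\C$.

Fix a very ample divisor $H$ and put $\deg D=D\cdot H^{n-1}$. A non-zero effective class has degree at least $1$, and there are finitely many effective classes of bounded degree. In particular, a given class can be written as a sum of non-zero effective classes in only finitely many ways.

Throughout, $\Gamma$ is a subgroup of $\PsAut(X)$. The Cox ring is unique up to graded isomorphism and does not see subsets of codimension two. Hence each $\gamma\in\Gamma$ lifts to an automorphism of $R$ taking $R_D$ to $R_{\gamma D}$. We will not need the lifts to form a group action.

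\begin{definition}\label{dream}
We say that $X$ is a \emph{$\Gamma$-dream space} if there are a rational polyhedral cone $\Pi$ and finitely many small $\QQ$-factorial modifications $f_i:X\dashrightarrow X_i$ such that
\begin{enumerate}[i)]
\item $\Gamma\cdot\Pi=\Mov^e(X)$;
\item the cones $\Pi_i=\Pi\cap f_i^*\Nef(X_i)$ are rational polyhedral and cover $\Pi$;
\item every class in $\Pi_i$ is semiample on $X_i$.
\end{enumerate}
\end{definition}

For $\Gamma=1$ these are the Mori dream spaces. For $\Gamma=\PsAut(X)$ they are the Morrison--Kawamata dream spaces of \cite{CLLZ}, in the form given in \cite[Definition 3.1]{OYZ}. There it is also required that every effective $\RR$-divisor has a minimal model. Theorem \ref{main} will show that this is automatic.

We will use the following known results.

\begin{proposition}\label{facts}
\
\begin{enumerate}[i)]
\item Let $\C\subset\Eff(X)$ be a $\Gamma$-invariant convex cone with non-empty interior, and let $\Pi,\Pi'\subset\C_+$ be rational polyhedral cones. Then there are only finitely many distinct cones $\gamma\Pi\cap\Pi'$ with $\gamma\in\Gamma$.
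\item Let $\Pi$ be a rational polyhedral cone and let $M\subset\Cl(X)$ be a monoid of classes lying in $\Pi$. Assume that every class lying in $\Pi$ has a positive multiple in $M$. If $\bigoplus_{D\in M}R_D$ is finitely generated, then so is $R(\Pi)$.
\item If $P_1,\ldots,P_a$ are base-point free Cartier divisors on a projective variety, then $\bigoplus_{n_l\ge0}H^0(\sum n_lP_l)$ is finitely generated.
\item Let $\Pi\subset\Eff(X)$ be a $\rho$-dimensional rational polyhedral cone with $R(\Pi)$ finitely generated. Then $\Pi$ is a finite union of $\rho$-dimensional rational polyhedral cones $K_j$, and there are birational contractions $\varphi_j:X\dashrightarrow Y_j$ to normal projective varieties, with the following properties. For $D\in K_j$ the divisor $\varphi_{j*}D$ is semiample, and it is ample if $D$ is in the interior of $K_j$. Moreover, on a common resolution $X\xleftarrow{p}W\xrightarrow{q}Y_j$, the divisor $p^*D-q^*\varphi_{j*}D$ is effective and $q$-exceptional.
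\end{enumerate}
\end{proposition}

\begin{proof}
Part i) is the Siegel property \cite[Theorem 3.8]{Lo}. It applies because $\overline\C$ contains no line and $\Gamma$ preserves a lattice. Part ii) is \cite[Proposition 1.1.2.5]{ADHL}, and iii) is a lemma of Zariski, see \cite[Lemma 2.8]{HK}. Part iv) is \cite[Theorem 4.2]{KKL}, which builds on \cite{ELMNP}.
\end{proof}

It is convenient to treat $R$ and some of its subrings at the same time. Let $\C\subset V$ be a $\Gamma$-invariant convex cone with non-empty interior, spanned by classes of effective divisors. Let $\m\subset R(\C)$ be the ideal generated by the homogeneous elements of non-zero degree, and define
$$S_k(\C)=\{D\in\Cl(X)\ :\ (R(\C)/\m^{k+1})_D\neq0\}.$$
Thus an effective class $D$ in $\C$ lies outside $S_k(\C)$ exactly when the multiplication map
$$\bigoplus_{D_0+\cdots+D_k=D}H^0(X,D_0)\otimes\cdots\otimes H^0(X,D_k)\longrightarrow H^0(X,D)$$
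is surjective, where the $D_i$ run over the non-zero effective classes in $\C$. The sets $S_k(\C)$ are $\Gamma$-invariant and increase with $k$. Every effective class in $\C$ lies in one of them.

We abbreviate $S_k=S_k(\Eff(X))$. This is the set of effective classes $D$ such that $|D|$ is not spanned by its members with more than $k$ components, counted with multiplicity.

\begin{lemma}\label{cover}
Let $\Pi_1,\ldots,\Pi_l\subset\C$ be rational polyhedral cones whose $\Gamma$-translates contain all rational interior points of $\C$. Then these translates cover $\C_+$. In particular $\C=\C_+$.
\end{lemma}

\begin{proof}
Any point of $\C_+$ lies in a $\rho$-dimensional rational polyhedral cone $\Pi'\subset\C_+$. The interior of $\Pi'$ lies in the interior of $\C$, so the union of the cones $\gamma\Pi_i\cap\Pi'$ is dense in $\Pi'$. By Proposition \ref{facts}i) it is a finite union of closed sets, so it equals $\Pi'$.
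\end{proof}

By induction on the degree, $R(\C)$ is generated by the spaces $R_D$ with $D\in S_1(\C)$. Consider the polynomial ring
$$Q=\Sym\Big(\bigoplus_{0\neq D\in S_1(\C)}R_D\Big),$$
with variables given by a basis of each $R_D$. Let $I$ be the kernel of $Q\to R(\C)$. For a monomial $\mu$ we write $[\mu]\in\Cl(X)$ for its class. Its \emph{length} is its total degree in the variables.

Call a monomial $\mu$ \emph{forbidden} if it has length at most $\rho$ and $[\mu]\notin S_\rho(\C)$. The image of such a monomial lies in $\m^{\rho+1}$. We may therefore choose a homogeneous relation
\begin{equation}\label{straight}
\mu-f_\mu\in I,
\end{equation}
where all monomials of $f_\mu$ have length greater than $\rho$. We call these the \emph{straightening relations}, and we let $J\subset I$ be the ideal they generate. A monomial is \emph{standard} if no forbidden monomial divides it.

Finally, a \emph{simplex} is a non-empty set $\sigma$ of effective classes in $\C$ which are linearly independent in $V$ and whose sum lies in $S_\rho(\C)$. We write $\sigma^\circ\subset V$ for the set of their linear combinations with strictly positive coefficients.

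\begin{lemma}\label{standard}
\
\begin{enumerate}[i)]
\item The standard monomials span $Q/J$.
\item If a variable $x$ divides a standard monomial $\nu$, then there is a simplex $\sigma$ with $[x]\in\sigma$ and $[\nu]\in\sigma^\circ$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) By \eqref{straight}, a non-standard monomial is congruent modulo $J$ to a combination of strictly longer monomials of the same class. A monomial of class $D$ has length at most $\deg D$, so the claim follows by descending induction on the length.

ii) Let $T$ be the set of classes of the variables dividing $\nu$, and let $K\subset V$ be the cone they span. Let $\lambda\ge1$ be the largest real number such that $w=[\nu]-\lambda[x]$ lies in $K$. Let $F$ be the face of $K$ containing $w$ in its relative interior. By the maximality of $\lambda$, the class $[x]$ is not in the linear span of $F$.

By Carath\'eodory's theorem, $w$ is a combination with positive coefficients of a linearly independent, possibly empty, subset $\sigma'\subset T\cap F$. The set $\sigma=\sigma'\cup\{[x]\}$ is then linearly independent, and $[\nu]\in\sigma^\circ$. The sum of its elements is the class of a monomial of length at most $\rho$ dividing $\nu$. Since $\nu$ is standard, this sum lies in $S_\rho(\C)$.
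\end{proof}

The next lemma turns finiteness modulo $\Gamma$ into actual finiteness.

\begin{lemma}\label{finite}
Assume that $S_\rho(\C)/\Gamma$ is finite. Then the simplices form finitely many $\Gamma$-orbits. For any rational polyhedral cone $\Pi\subset\C$, only finitely many simplices $\sigma$ satisfy $\sigma^\circ\cap\Pi\ne\emptyset$.
\end{lemma}

\begin{proof}
The first statement holds because there are finitely many simplices with a given sum. For the second, we may therefore fix a simplex $\sigma=\{s_1,\ldots,s_l\}$ and consider only its translates. Let $\Lambda\subset V$ be the image of $\Cl(X)$, and let $e$ be the index of $\sum\ZZ s_i$ in $\Lambda\cap\sum\RR s_i$. This index is the same for all translates of $\sigma$.

Let $\gamma$ run over the elements of $\Gamma$ with $\gamma\sigma^\circ\cap\Pi\neq\emptyset$. By Proposition \ref{facts}i), the rational polyhedral cone $K_\gamma=\gamma\overline{\sigma^\circ}\cap\Pi$ takes finitely many values. For each value $K$, choose a point $D_K\in\Lambda$ in the relative interior of $K$.

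Suppose that $K_\gamma=K$. Then $K$ is a convex subset of $\gamma\overline{\sigma^\circ}$ which meets $\gamma\sigma^\circ$. Hence its whole relative interior lies in $\gamma\sigma^\circ$. It follows that in $\Lambda$ we have
$$eD_K=n_1\gamma s_1+\cdots+n_l\gamma s_l$$
with integers $n_i\ge1$. So $\deg\gamma s_i\le e\deg D_K$ for all $i$, which leaves finitely many possibilities for $\gamma\sigma$.
\end{proof}

\begin{proposition}\label{criterion}
The following are equivalent.
\begin{enumerate}[a)]
\item $S_\rho(\C)/\Gamma$ is finite.
\item $S_k(\C)/\Gamma$ is finite for every $k$.
\item There is a rational polyhedral cone $\Pi_0$ with $\Gamma\cdot\Pi_0=\C=\C_+$, and $R(\Pi)$ is finitely generated for every rational polyhedral cone $\Pi\subset\C$.
\item The interior of $\C$ is covered by the translates of finitely many rational polyhedral cones $\Pi_i\subset\C$ with $R(\Pi_i)$ finitely generated.
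\end{enumerate}
\end{proposition}

\begin{proof}
The implications b)$\Rightarrow$a) and c)$\Rightarrow$d) are clear.

Assume d). By Lemma \ref{cover}, every orbit in $S_k(\C)$ meets some $\Pi_i$. Choose $d$ such that all the $R(\Pi_i)$ are generated in degrees at most $d$. If $D\in\Pi_i$ and $\deg D>kd$, then $R_D\subset\m^{k+1}$. So $S_k(\C)$ has finitely many elements in each $\Pi_i$, and b) holds.

Assume a). A non-zero rational point of $\C$ has a multiple $D$ with $R_D\neq0$. By Lemma \ref{standard} there is a standard monomial of class $D$, and hence $D\in\sigma^\circ$ for some simplex $\sigma$. By Lemma \ref{finite} we can choose a rational polyhedral cone $\Pi_0\subset\C$ containing a simplex from each orbit. Then Lemma \ref{cover} gives $\Gamma\cdot\Pi_0=\C=\C_+$.

Now let $\Pi\subset\C$ be any rational polyhedral cone, and put
\begin{equation}\label{T}
T(\Pi)=\bigcup_{\sigma^\circ\cap\Pi\neq\emptyset}\sigma .
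\end{equation}
This is a finite set by Lemma \ref{finite}. Let $Q_\Pi\subset Q$ be the polynomial ring in the finitely many variables with class in $T(\Pi)$. By Lemma \ref{standard}ii), every standard monomial with class in $\Pi$ belongs to $Q_\Pi$. By Lemma \ref{standard}i), $R(\Pi)$ is therefore spanned by the images of the monomials of $Q_\Pi$ with class in $\Pi$. These monomials form a finitely generated monoid by Gordan's lemma. Hence $R(\Pi)$ is finitely generated, and c) holds.
\end{proof}

We can now prove the characterization. The step from the movable cone to the effective cone follows the idea used for Calabi--Yau pairs by Gachet, Lin, Stenger and Wang \cite{GLSW}, with Nakayama's decomposition in place of minimal models.

\begin{theorem}\label{main}
Let $X$ be a normal $\QQ$-factorial projective variety with finitely generated class group of rank $\rho$, and let $\Gamma\subset\PsAut(X)$ be a subgroup. The following are equivalent.
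\begin{enumerate}[i)]
\item $X$ is a $\Gamma$-dream space.
\item The degrees of $\Cox(X)/\m^{\rho+1}$ form finitely many $\Gamma$-orbits.
\item For every $k$, the degrees of $\Cox(X)/\m^{k+1}$ form finitely many $\Gamma$-orbits.
\end{enumerate}
When these hold, $\Eff(X)=\Eff(X)_+$ is covered by the translates of a rational polyhedral cone, and every effective $\RR$-divisor has a good minimal model.
\end{theorem}

\begin{proof}
We apply Proposition \ref{criterion} with $\C=\Eff(X)$. It suffices to show that i) implies d), and that c) implies both i) and the existence of good minimal models.

\smallskip
\emph{Step 1: i) implies d).} Take $\Pi_i$ and $X_i$ as in Definition \ref{dream}. We identify the divisors and the Cox rings of $X$ and $X_i$. Let $\tau$ be a face of some $\Pi_i$ which contains a big class. Choose base-point free Cartier divisors $P_1,\ldots,P_a$ on $X_i$ whose classes span $\tau$. Let $g:X_i\to Z$ be the birational morphism onto a normal variety defined by $P_0=\sum P_l$, so that $P_0=g^*A_0$ with $A_0$ ample. Each $P_l$ has degree zero on the curves contracted by $g$, and is therefore a pullback from $Z$.

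Let $E_1,\ldots,E_b$ be the prime divisors contracted by $g$, and put
$$C_\tau=\tau+\RR_{\ge0}E_1+\cdots+\RR_{\ge0}E_b.$$
For integers $m_j\ge0$ we have $g_*\OO_{X_i}(\sum m_jE_j)=\OO_Z$. So if $x_j$ is a section defining $E_j$, then
$$H^0\Big(X_i,\sum n_lP_l+\sum m_jE_j\Big)=x_1^{m_1}\cdots x_b^{m_b}\cdot H^0\Big(X_i,\sum n_lP_l\Big).$$
By Proposition \ref{facts}iii) and ii), the ring $R(C_\tau)$ is finitely generated. There are finitely many cones $C_\tau$, and we claim that their translates contain every big class $D$.

Let $D=P+N$ be Nakayama's $\sigma$-decomposition \cite[III.1]{Na}. The coefficient of a prime divisor $E$ in $N$ is the infimum $\sigma_E(D)$ of the coefficients of $E$ in the effective $\RR$-divisors of class $D$. The class $P$ is big and lies in $\overline{\Mov}(X)$. For $0\le\varepsilon\le1$ we have
\begin{equation}\label{sigma}
\sigma_E(P+\varepsilon N)=\varepsilon\,\sigma_E(D).
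\end{equation}
The decomposition is compatible with isomorphisms in codimension one. After translating by $\Gamma$, we may thus assume that $P$ lies in the relative interior of a face $\tau$ as above. It remains to see that $g$ contracts every component of $N$.

Let $E$ be a prime divisor not contracted by $g$. Choose an ample Cartier divisor $A$ on $X_i$ such that $A+N$ is ample. For $k\gg0$ the sheaf $g_*\OO_{X_i}(-A)\otimes\OO_Z(kA_0)$ is globally generated. Since $g$ is an isomorphism at the generic point of $E$, there is an effective divisor $B\sim kP_0-A$ not containing $E$. Then
$$P+\varepsilon N\equiv(P-\varepsilon kP_0)+\varepsilon(A+N)+\varepsilon B.$$
For small $\varepsilon>0$ the first term lies in $\tau$, so the sum of the first two terms is ample. Hence $\sigma_E(P+\varepsilon N)=0$, and by \eqref{sigma} the divisor $E$ is not a component of $N$. This proves that $D\in C_\tau$.

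\smallskip
\emph{Step 2: c) implies i).} We may enlarge $\Pi_0$ inside $\Eff(X)$ so that it contains an ample class in its interior. Write $\Pi_0=\bigcup K_j$ and take $\varphi_j:X\dashrightarrow Y_j$ as in Proposition \ref{facts}iv). The rational points of $K_j$ span $\Cl(X)_\QQ$, and their pushforwards are $\QQ$-Cartier. Since $\varphi_{j*}$ is surjective on class groups, $Y_j$ is $\QQ$-factorial.

Call $K_j$ \emph{movable} if its interior meets the interior of $\Mov(X)$. We claim that $\varphi_j$ is then small. Suppose that it contracts a prime divisor $E$. Choose a rational class $D$ and a rational $\varepsilon>0$ such that $D$ and $D+\varepsilon E$ lie in both interiors. These two classes have the same pushforward, so for sufficiently divisible $k$ we get
$$h^0(X,k(D+\varepsilon E))=h^0(Y_j,k\varphi_{j*}D)=h^0(X,kD).$$
Then $E$ is a fixed component of $|k(D+\varepsilon E)|$ for all such $k$, which contradicts $D+\varepsilon E\in\Mov(X)$. So $\varphi_j$ is small. As the classes of $K_j$ are semiample on $Y_j$, it also follows that $K_j\subset\Mov(X)$.

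Put $\Pi=\Pi_0\cap\overline{\Mov}(X)$, so that $\Gamma\cdot\Pi=\Mov^e(X)$. This closed convex cone has non-empty interior, so it is the closure of its interior. It is therefore the union of the movable $K_j$, and in particular it is rational polyhedral.

Fix a movable $K_j$. In the same way, $\Pi\cap\varphi_j^*\Nef(Y_j)$ is covered by the $K_l$ whose interior contains a rational class $D$ that is ample on $Y_j$. For such $l$, both $\varphi_l$ and $\varphi_j$ are the map to $\operatorname{Proj}\bigoplus_k H^0(X,kD)$, so they coincide. Thus $\Pi\cap\varphi_j^*\Nef(Y_j)$ is the union of these $K_l$. It is rational polyhedral and its classes are semiample on $Y_j$. This proves i).

\smallskip
\emph{Step 3: minimal models.} After translating, we may assume that a given effective $\RR$-divisor $D$ lies in $\Pi_0$. For a general ample class $A\in\Pi_0$ there is a $j$ such that $D+\varepsilon A$ is in the interior of $K_j$ for all small $\varepsilon>0$. Then $D\in K_j$. By Proposition \ref{facts}iv), we only have to check that each prime divisor $E\subset X$ contracted by $\varphi_j$ has positive coefficient $a_E(D)$ in $p^*D-q^*\varphi_{j*}D$.

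The function $a_E$ is linear on $V$ and non-negative on $K_j$, and $a_E(E)=1$. So it is positive on the interior of $K_j$. Representing $A$ by an effective divisor not containing $E$ shows that $a_E(A)\le0$. Hence $a_E(D)\ge a_E(D+\varepsilon A)>0$.
\end{proof}

The straightening relations also lead to a presentation. For hypersurfaces of Wehler type, an explicit presentation of a similar shape was found in \cite[Theorem 3]{OYZ}. In the next statement $Q$, $I$ and $J$ are formed with $\C=\Eff(X)$.

\begin{theorem}\label{presentation}
Let $X$ be a $\Gamma$-dream space.
\begin{enumerate}[i)]
\item In the presentation $\Cox(X)=Q/I$, the degrees of the variables form finitely many $\Gamma$-orbits. The ideal $I$ is generated by the straightening relations \eqref{straight} together with relations whose degrees form finitely many $\Gamma$-orbits.
\item Suppose that $X$ is not a Mori dream space. Then in every presentation of $\Cox(X)$ by homogeneous generators in $\m$ and homogeneous relations, the degrees of the relations meet infinitely many $\Gamma$-orbits.
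\end{enumerate}
\end{theorem}

\begin{proof}
i) The first assertion says that $S_1/\Gamma$ is finite. Choose a rational polyhedral cone $\Pi_0$ with $\Gamma\cdot\Pi_0=\Eff(X)$, and use the notation introduced after \eqref{T}. The ring $Q_{\Pi_0}$ is Noetherian, so its ideal $I\cap Q_{\Pi_0}$ is generated in a finite set of degrees $\Sigma_0$. We have $T(\gamma\Pi_0)=\gamma T(\Pi_0)$. Hence a lift of $\gamma$ to $R$ induces an automorphism of $Q$ which preserves $I$ and maps $Q_{\Pi_0}$ onto $Q_{\gamma\Pi_0}$. So $I\cap Q_{\gamma\Pi_0}$ is generated in the degrees $\gamma\Sigma_0$.

Now let $f\in I_D$, and choose $\gamma$ with $D\in\gamma\Pi_0$. By Lemma \ref{standard}, $f$ is congruent modulo $J$ to an element of $Q_{\gamma\Pi_0}$, which again lies in $I$. Therefore $I$ is generated by $J$ and by elements with degrees in $\Gamma\cdot\Sigma_0$.

ii) By Theorem \ref{main} for the trivial group, $R$ is not finitely generated, so $S_1$ is infinite. Let $\Lambda$ be the image of $\Cl(X)$ in $V$. For every $N$ there are non-zero classes $s,s'\in S_1$ whose images in $\Lambda$ are distinct and congruent modulo $N\Lambda$. The divisibility of $s-s'$ in $\Lambda$ depends only on the orbit of the pair $(s,s')$. So the pairs of non-zero classes in $S_1$ form infinitely many orbits. Only finitely many pairs have a given sum, so the sums $s+s'$ also form infinitely many orbits. By Theorem \ref{main}, all but finitely many of these orbits lie outside $S_2$. It is thus enough to show that any presentation has a relation in each degree $D=s+s'\notin S_2$.

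Let $R=Q'/I'$ be a presentation, and let $\n\subset Q'$ be the ideal generated by the variables. There are variables $x,y$ of degrees $s,s'$ whose images $\bar x,\bar y\in\m/\m^2$ are non-zero. Since $R_D\subset\m^3$, there is an $f\in\n^3$ with $xy-f\in I'_D$. If no generator of $I'$ had degree $D$, we would have $xy-f\in\n I'$.

Consider the homomorphism $Q'\to\Sym(\m/\m^2)$ sending each variable to its class in $\m/\m^2$. It maps $I'$ into $\Sym^{\ge2}$, and hence $\n I'$ into $\Sym^{\ge3}$. But the image of $xy-f$ has the non-zero quadratic term $\bar x\bar y$. This is a contradiction.
\end{proof}

\section{Examples}

We now spell out these results in the settings where the cone conjecture is usually studied. We end with a surface on which the criterion can be checked by hand.

\subsection{Calabi--Yau pairs}

Let $(X,\Delta)$ be a $\QQ$-factorial klt pair with $K_X+\Delta\equiv0$ and $\Cl(X)$ finitely generated, and let $\Gamma=\PsAut(X,\Delta)$. The movable cone conjecture asserts that $\Gamma$ has a rational polyhedral fundamental domain on $\Mov^e(X)$.

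\begin{corollary}\label{CY}
If $S_\rho/\Gamma$ is finite, then the movable cone conjecture holds for $(X,\Delta)$, and every nef $\QQ$-divisor on a small $\QQ$-factorial modification of $X$ is semiample. If good minimal models of klt pairs exist in dimension $n$, for instance if $n\le3$, then the movable cone conjecture for $(X,\Delta)$ is equivalent to the finiteness of $S_\rho/\Gamma$.
\end{corollary}

\begin{proof}
Assume that $S_\rho/\Gamma$ is finite. By Theorem \ref{main} and Lemma \ref{cover}, $\Mov^e(X)=\Mov(X)_+$ is covered by the translates of a rational polyhedral cone. By \cite[Application 4.14]{Lo}, such a covering yields a rational polyhedral fundamental domain.

A nef $\QQ$-divisor $D$ on a small modification $X'$ lies in a $\rho$-dimensional rational polyhedral cone $\Pi\subset\Nef(X')$. We have $\Pi\subset\Eff(X)_+=\Eff(X)$, so $R(\Pi)$ is finitely generated. Apply Proposition \ref{facts}iv) on $X'$. The interior classes of $\Pi$ are ample, so all the $\varphi_j$ are isomorphisms, and $D$ is semiample.

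Conversely, assume the cone conjecture and the existence of good minimal models. The geography of log models \cite{SC} then divides a rational polyhedral fundamental domain into finitely many cones as in Definition \ref{dream}; this is the basic example of \cite{CLLZ}. So $X$ is a $\Gamma$-dream space and Theorem \ref{main} applies.
\end{proof}

\subsection{The nef cone}

Let $X$ be as in Section 2, and suppose that $\Gamma\subset\Aut(X)$. Let $\C$ be the cone spanned by the effective nef divisors, so that $\C_+=\Nef(X)_+$.

\begin{proposition}
The set $S_\rho(\C)/\Gamma$ is finite if and only if every nef $\QQ$-divisor on $X$ is semiample and $\Nef(X)_+=\Gamma\cdot\Pi$ for some rational polyhedral cone $\Pi$.
\end{proposition}

\begin{proof}
If the set is finite, Proposition \ref{criterion}c) gives the cone $\Pi$. It also shows that the ring of every rational polyhedral subcone of $\Nef(X)$ is finitely generated. Semiampleness then follows from Proposition \ref{facts}iv), as in the proof of Corollary \ref{CY}. Conversely, if the two conditions hold, then $\Pi\subset\C$, and $R(\Pi)$ is finitely generated by Proposition \ref{facts}iii) and ii). So Proposition \ref{criterion}d) holds.
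\end{proof}

\subsection{K3 surfaces}

Let $X$ be a projective K3 surface. Nef divisors on $X$ are semiample, and by Sterk's theorem \cite{St} the group $\Aut(X)$ has a rational polyhedral fundamental domain on the effective nef cone. So $X$ is an $\Aut(X)$-dream space. Theorem \ref{presentation} now complements the finite generation theorem of \cite{AHL}. The Cox ring of $X$ is always generated in finitely many orbits of degrees. If $\Aut(X)$ is infinite, its relations never lie in finitely many orbits of degrees, but finitely many orbits suffice once the straightening relations are imposed.

\subsection{Wehler surfaces}\label{wehler}

Let $X\subset(\PP^1)^3$ be a very general surface of degree $(2,2,2)$. It is a K3 surface with $\Pic(X)=\ZZ H_1\oplus\ZZ H_2\oplus\ZZ H_3$, where $H_i^2=0$ and $H_i\cdot H_j=2$ for $i\ne j$. Forgetting the $i$-th coordinate makes $X$ a double cover of $\PP^1\times\PP^1$, with an involution $\iota_i$. For $\{i,j,l\}=\{1,2,3\}$ we have
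$$\iota_i^*H_j=H_j,\qquad\iota_i^*H_i=-H_i+2H_j+2H_l.$$
The three involutions generate a free product $G\simeq\ZZ/2*\ZZ/2*\ZZ/2$. See \cite{CO} for these facts. Compare \cite{OYZ} for the analogous generators on Wehler type hypersurfaces of higher dimension.

\begin{proposition}\label{W}
The sets $S_k/G$ are finite, and $S_1=\{0\}\cup G\cdot\{H_1,H_2,H_3\}$.
\end{proposition}

\begin{proof}
Let $D=aH_1+bH_2+cH_3$ be effective, and measure degrees with $H=H_1+H_2+H_3$. If $a<0$, then $\deg\iota_1^*D=\deg D+8a<\deg D$, and similarly for $b$ and $c$. So after translating by $G$ we may assume that $a,b,c\ge0$.

The cokernel of the restriction $H^0((\PP^1)^3,\OO(a,b,c))\to R_D$ is $H^1(\OO(a-2,b-2,c-2))$. By the K\"unneth formula, it vanishes unless one of $a,b,c$ is zero and the other two are at least $2$. When it vanishes, $R_D\subset\m^{a+b+c}$.

In the remaining case, say $c=0$, consider the double cover $\pi$ with involution $\iota_3$. We have $\pi_*\OO_X=\OO\oplus\OO(-2,-2)$, so
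$$R_D=H^0(\OO(a,b))\oplus\zeta\cdot H^0(\OO(a-2,b-2)),$$
where $\zeta\in R_{2H_1+2H_2}$ defines the ramification curve. Let $z_0,z_1$ be a basis of $R_{H_3}$. The section $z_0\,\iota_3^*z_1-z_1\,\iota_3^*z_0$ has class $2H_1+2H_2$. It is non-zero, because $\iota_3$ moves the third coordinate, and it vanishes on the fixed curve of $\iota_3$. So it is a non-zero scalar multiple of $\zeta$. Hence $\zeta\in\m^2$ and $R_D\subset\m^{a+b-2}$.

In both cases $D\in S_k$ implies $a+b+c\le k+2$, which gives the first claim. We also see that $R_D\subset\m^2$ unless $a+b+c\le1$. Finally, all degrees are divisible by $4=\deg H_i$. So the classes $H_i$ are not sums of two non-zero effective classes, and they lie in $S_1$.
\end{proof}

\section{Products of Wehler surfaces}

For the trivial group, the finiteness of $S_1$ already implies that of all the $S_k$. One may ask whether the number $\rho$ in Theorem \ref{main} can be replaced by $1$, or by some other constant, for an arbitrary group $\Gamma$. We show that it has to grow linearly with the Picard number.

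Let $X$ and $G$ be as in Section \ref{wehler}. The subgroup $G^+\subset G$ of words of even length is free on the generators $u=\iota_1\iota_2$ and $v=\iota_2\iota_3$. Define a homomorphism $\phi:G^+\to\ZZ$ by $\phi(u)=\phi(v)=1$.

\begin{lemma}\label{stab}
For every $D\in S_1$, the homomorphism $\phi$ is non-zero on the stabilizer of $D$ in $G^+$.
\end{lemma}

\begin{proof}
This is clear for $D=0$. Each $H_i$ is fixed by one of the involutions, so its $G$-orbit equals its $G^+$-orbit. Since $\phi$ is invariant under conjugation in $G^+$, Proposition \ref{W} reduces us to $D=H_i$. The classes $H_3$, $H_1$ and $H_2$ are fixed by $u$, $v$ and $uv$ respectively, and $\phi$ takes the values $1$, $1$ and $2$ on these elements.
\end{proof}

For $r\ge1$ let $Y=X^r$. This is a smooth simply connected variety with trivial canonical bundle and Picard number $\rho=3r$. The group $\widetilde G=(G^+)^r$ acts on $Y$. We let $\Gamma$ be the kernel of
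$$\Phi:\widetilde G\to\ZZ,\qquad\Phi(g_1,\ldots,g_r)=\phi(g_1)+\cdots+\phi(g_r).$$

\begin{theorem}
The degrees of $\Cox(Y)/\m^{2r}$ form finitely many $\Gamma$-orbits, but $Y$ is not a $\Gamma$-dream space. In particular, for $r=1$, the Cox ring of the K3 surface $X$ is generated in finitely many $\Gamma$-orbits of degrees although $X$ is not a $\Gamma$-dream space.
\end{theorem}

\begin{proof}
Write $S_k^X$ and $S_k^Y$ for the sets $S_k$ of the two varieties. By the K\"unneth formula, $\Cox(Y)=\Cox(X)^{\otimes r}$. So if $D=(D_1,\ldots,D_r)$ and $\Cox(X)_{D_i}\subset\m^{k_i}$ for all $i$, then $\Cox(Y)_D\subset\m^{k_1+\cdots+k_r}$. This has two consequences. First, $S_k^Y\subset(S_k^X)^r$, so $S_k^Y/\widetilde G$ is finite for all $k$ by Proposition \ref{W}. Second, every $D\in S^Y_{2r-1}$ has at least one component $D_i$ in $S_1^X$.

The $\widetilde G$-orbit of a class $D$ splits into $[\ZZ:\Phi(\widetilde G_D)]$ orbits of $\Gamma$, where $\widetilde G_D$ is the stabilizer of $D$. For $D\in S^Y_{2r-1}$ this index is finite by Lemma \ref{stab}. Hence $S^Y_{2r-1}/\Gamma$ is finite, which is the first assertion.

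Now take $D=(H,\ldots,H)$. The automorphisms of a K3 surface fixing an ample class form a finite group, so $\Phi(\widetilde G_D)=0$. The class $D$ lies in some $S_k^Y$. This set contains the whole $\widetilde G$-orbit of $D$, and hence infinitely many $\Gamma$-orbits. By Theorem \ref{main}, $Y$ is not a $\Gamma$-dream space.
\end{proof}

Here $\Gamma$ has infinite index in $\Aut(Y)$. We do not know whether a smaller exponent suffices in Theorem \ref{main} when $\Gamma$ is the full group $\PsAut(X)$.

\end{document}
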